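\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\G{{\mathcal G}}
\def\eps{\varepsilon}

\begin{document}

\title[The Cauchy-Pexider Equation on Lipschitz Submanifolds]
{The Cauchy-Pexider Equation \\ on Lipschitz Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measurable, non-vanishing solutions of $f(x)g(y)=h(x+y)$, for $x,y$ on a connected Lipschitz hypersurface in $\R^d$, are shown to be exponential affine unless all the normals of the hypersurface lie in one two-dimensional plane. No curvature is assumed, solutions with zeros are also treated, and the additive equation is shown to be linearly stable in $L^p$. In codimension $c$, the same conclusion holds for products of $c+2$ functions, and for $c+1$ functions if the submanifold is not a cylinder over a curve. Both numbers are optimal. For generic submanifolds of dimension $m$ and products of $k$ functions, the threshold is $km=d$.
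\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\R^d$ be a submanifold with induced measure $\mu$. This paper concerns the Cauchy-Pexider equation
\begin{equation}\label{CP}
f(x)g(y)=h(x+y)\quad\text{for }\mu^2\text{-almost every }(x,y)\in M^2,
\end{equation}
where $f$, $g$, $h$ are complex-valued. The exponential affine functions $f(x)=c_1e^{v\cdot x}$, $g(x)=c_2e^{v\cdot x}$ always solve it. We call $M$ \emph{rigid} if there are no other measurable solutions with $f$ and $g$ non-zero almost everywhere. Open balls, and hence all connected open subsets of $\R^d$, are rigid by the classical theory; see \cite{aczel}, and \cite{christ} for the almost everywhere form.

Here $v\cdot x=\sum v_jx_j$ is bilinear on $\C^d$, and $kM$ will denote the set of sums of $k$ points of $M$. A set $M\subset\R^d$ is a \emph{Lipschitz submanifold} of dimension $m$, where $1\le m<d$, if it is covered by relatively open subsets which, in suitable orthonormal coordinates, are images of maps
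\[\Phi(t)=(t,\omega(t)),\qquad t\in B,\]
with $B\subset\R^m$ an open ball and $\omega$ Lipschitz. We call such a map a \emph{chart} if $\Phi(B)$ has compact closure in $M$. The measure $\mu$ is $m$-dimensional Hausdorff measure, and the tangent space $T_xM$ exists $\mu$-almost everywhere. A \emph{hypersurface} has $m=d-1$.

Equation (\ref{CP}) arose in the study of sharp Fourier extension inequalities. It was treated on paraboloids and cones by Foschi \cite{foschi} and on $\mathbb S^2$ by Christ and Shao \cite{christshao}. Charalambides \cite{char} proved that a smooth connected hypersurface in $\R^d$, $d\ge3$, is rigid if it has a non-zero principal curvature at every point and no open subset of it is a cylinder over a plane curve. For spheres, Carneiro and Oliveira e Silva \cite{cos} allowed the functions to have zeros and allowed any number of factors; see also Anwasia and Ars\'enio \cite{aa}.

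Some hypothesis is necessary. The sum of two points on the graph $\Gamma$ of a strictly convex function of one variable determines the pair. So every function $f=g$ on $\Gamma$ solves (\ref{CP}), and so does every function on $\Gamma\times\R^{d-2}$ which depends only on the first variable. This is observed in \cite{char} for the parabola. The hypotheses of \cite{char} rule out such behaviour near every point. Our main result is that a hypersurface can fail to be rigid only if the whole of it is a cylinder.

\begin{definition}
A measurable subset $E$ of an $m$-dimensional Lipschitz submanifold $M$ is \emph{cylindrical} if there is a linear subspace $P$ of dimension $m-1$ such that $P\subset T_xM$ for $\mu$-almost every $x\in E$.
\end{definition}

For a hypersurface, this says that almost all the normals along $E$ lie in one two-dimensional plane.

\begin{theorem}\label{thm:mult}
Let $d\ge3$ and let $M\subset\R^d$ be a connected Lipschitz hypersurface. Suppose that measurable functions $f,g:M\to\C$ and an arbitrary function $h:2M\to\C$ satisfy (\ref{CP}), and that the set $\{x\in M\,|\,f(x)g(x)\ne0\}$ is not cylindrical. Then there are unique $v\in\C^d$ and $c_1,c_2\in\C\setminus\{0\}$ such that $f(x)=c_1e^{v\cdot x}$ and $g(x)=c_2e^{v\cdot x}$ almost everywhere on $M$. In particular, $M$ is rigid unless it is cylindrical.
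\end{theorem}

Thus $M$ may have corners, flat pieces and cylindrical pieces. A $C^1$ hypersurface is rigid as soon as three of its normals are linearly independent. If all cylindrical subsets of $M$ are null, as for the sphere, then it suffices that neither $f$ nor $g$ vanish almost everywhere. This last weakening is not possible in general, even under the hypotheses of \cite{char}; see Example~\ref{ex:zeros}.

The additive equation behaves in the same way.

\begin{theorem}\label{thm:add}
Let $d\ge3$ and let $M\subset\R^d$ be a connected Lipschitz hypersurface which is not cylindrical. Suppose that $f,g:M\to\C$ are measurable, $h:2M\to\C$ is arbitrary, and $f(x)+g(y)=h(x+y)$ for $\mu^2$-almost every $(x,y)$. Then there are unique $v\in\C^d$ and $c_1,c_2\in\C$ such that $f(x)=v\cdot x+c_1$ and $g(x)=v\cdot x+c_2$ almost everywhere.
\end{theorem}

When $M$ is the graph of a dispersion relation $\omega$, such functions are the collisional invariants of kinetic theory, and the question is related to the degenerative dispersion laws of Zakharov and Schulman \cite{zs}. Spohn \cite{spohn} determined the locally integrable invariants for periodic $\omega$ which, away from sets of codimension at least one, are $C^2$ with invertible Hessian. Theorem~\ref{thm:add} determines the measurable invariants for every locally Lipschitz $\omega$ on a domain whose gradient is not essentially confined to a line.

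In \S\ref{sec:stab} we prove that Theorem~\ref{thm:add} is stable with a linear rate.

\begin{theorem}\label{thm:stab}
Let $M$ be as in Theorem~\ref{thm:add}, let $K\subset M$ be compact and let $1<p<\infty$. There is a constant $C=C(M,K,p)$ with the following property. For all $f,g\in L^p_{\rm loc}(M)$ and all Borel $h$, there are $v\in\C^d$ and $c_1,c_2\in\C$ such that
\begin{multline*}
\|f-v\cdot x-c_1\|_{L^p(K)}+\|g-v\cdot x-c_2\|_{L^p(K)}\\
\le C\,\|f(x)+g(y)-h(x+y)\|_{L^p(M^2)}.
\end{multline*}
\end{theorem}

This complements, but does not contain, the approximate theorems of \cite{char}, which concern closeness in measure and give no rate.

In \S\ref{sec:codim} we turn to arbitrary codimension and the equation
\begin{equation}\label{kfold}
f_1(x_1)\cdots f_k(x_k)=F(x_1+\dots+x_k)\quad\text{for }\mu^k\text{-a.e. }(x_1,\dots,x_k)\in M^k.
\end{equation}
For $E\subset M$, let $\G(E)$ be the essential range of $x\mapsto T_xM$ on $E$, a closed subset of the Grassmannian. Each $m$-plane is represented, up to a scalar, by a simple $m$-vector. We call $\G(E)$ \emph{quadric-free} if every quadratic form on $\Lambda^m\R^d$ which vanishes on $\G(E)$ vanishes on all simple $m$-vectors.

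\begin{theorem}\label{thm:codim}
Let $M\subset\R^d$ be a connected Lipschitz submanifold of dimension $m$ and codimension $c$. Suppose that measurable $f_1,\dots,f_k:M\to\C$ and an arbitrary $F:kM\to\C$ satisfy (\ref{kfold}), and put $E=\{x\in M\,|\,f_1(x)\cdots f_k(x)\ne0\}$. Suppose that the planes in $\G(E)$ together span $\R^d$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $k\ge c+2$;
\item[(b)] $k=c+1$ and $E$ is not cylindrical;
\item[(c)] $km>d$ and $\G(E)$ is quadric-free.
\end{enumerate}
Then there are unique $v\in\C^d$ and $c_j\in\C\setminus\{0\}$ such that $f_j(x)=c_je^{v\cdot x}$ almost everywhere. If the hypotheses hold with $E=M$, then the measurable solutions of the additive form of (\ref{kfold}) are $f_j(x)=v\cdot x+c_j$.
\end{theorem}

For $E=M$, the spanning hypothesis just says that $M$ does not lie in an affine hyperplane. The cases $m=1$ and $c=1$ of (a) contain the theorems of \cite{char} on curves and on three-fold products. The values of $k$ in (a) and (b) cannot be lowered. Moreover, for almost every polynomial graph of large degree, $\G(M)$ is quadric-free, whereas (\ref{kfold}) places no restriction on $f_1=\dots=f_k$ if $km<d$. We do not settle the borderline case $km=d$.

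The last section deals with cylinders, and gives the following necessary and sufficient conditions.

\begin{theorem}\label{thm:cyl}
Let $d\ge3$ and let $M\subset\R^d$ be a connected Lipschitz hypersurface.
\begin{enumerate}
\item[(i)] Suppose that $M$ is a closed subset of $\R^d$. Then $M$ fails to be rigid if and only if it is congruent to $\Gamma\times\R^{d-2}$ for a Lipschitz plane curve $\Gamma$ which is not rigid. In particular, $M$ is rigid if it is compact.
\item[(ii)] Suppose that $M$ is $C^2$. Then all connected open subsets of $M$ are rigid if and only if each connected cylindrical open subset lies in a hyperplane.
\end{enumerate}
\end{theorem}

We do not classify the rigid plane curves. They cannot be recognised from their local affine geometry: the boundary of a triangle is rigid and that of a square is not (Example~\ref{ex:polygons}). So there are non-flat cylinders of both kinds.

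Our method differs from that of \cite{christshao,char}, where configurations of points are used to obtain a functional equation for $h$ on open sets. The idea of eliminating $h$ by integration by parts and then using product test functions is due to Spohn \cite{spohn}. He goes on to invert a matrix of second derivatives of $\omega$. We keep the identity at first order, read it as an incidence relation between lines, and apply it to the multiplicative equation.

\section{A Weak Formulation}\label{sec:weak}

We begin with some reductions. They hold for any connected Lipschitz submanifold $M$ and any $k\ge2$. Sets and functions on $M$ are considered up to null sets, and a function on $M$ is identified with its composition with a chart.

\begin{lemma}\label{lem:sym}
Suppose that measurable functions $f_1,\dots,f_k$, none of which vanishes almost everywhere, satisfy (\ref{kfold}). Then they are constant multiples of one another. Moreover, $F$ may be replaced by a Borel function, which is bounded if the $f_j$ are. For the additive equation, the $f_j$ differ by constants.
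\end{lemma}

\begin{proof}
Exchanging $x_1$ and $x_j$ does not alter the right side of (\ref{kfold}), so it almost never alters the left side. Fixing typical $x_2,\dots,x_k$ with $f_i(x_i)\ne0$ shows that $f_1$ is a multiple of $f_j$. The additive case is the same.

By Lusin's theorem, almost all of $M^k$ is covered by compact sets $K_1,K_2,\dots$ on each of which the equation holds and its left side is continuous. The addition map $\sigma$ is a quotient map from $K_n$ onto $\sigma(K_n)$, so $F$ is continuous on $\sigma(K_n)$. Redefine $F$ to be zero outside $\bigcup_n\sigma(K_n)$.
\end{proof}

We may therefore take $f_1=\dots=f_k=f$. We then call the measurable function $f$ a \emph{solution}, or an \emph{additive solution} for the additive equation.

\begin{lemma}\label{lem:bdd}
Suppose that $M$ lies in no affine hyperplane. Then a function $ce^{v\cdot x}$ on $M$ with $c\neq0$, or a function $v\cdot x+c$, determines $c$ and $v$.

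Let $E\subset M$ have positive measure, and suppose that every bounded solution with $\{f\ne0\}=E$ is exponential affine. Then so is every solution with $\{f\ne0\}=E$. If $E=M$, then every additive solution is affine.
\end{lemma}

\begin{proof}
If $ce^{v\cdot x}=c'e^{v'\cdot x}$ on $M$, then $(v-v')\cdot x$ takes values in a discrete set. It is thus constant on $M$, so $v=v'$. The affine case is immediate.

Let $E=M$ and let $u$ be an additive solution, which we may assume to be real. For each integer $n\ge1$ the function $e^{iu/n}$ is a bounded solution, so it equals $c_ne^{v_n\cdot x}$. Uniqueness gives $nv_n=v_1$. Hence $w=iu-v_1\cdot x$ satisfies $e^{w/n}=c_n$ almost everywhere for all $n$. For almost every pair $x,y$, the difference $w(x)-w(y)$ then lies in $2\pi in\mathbb Z$ for all $n$. So $w$ is constant and $u$ is affine.

Now let $f$ be any solution with $\{f\ne0\}=E$. The function equal to $f/|f|$ on $E$ and to zero elsewhere is a bounded solution. It is therefore exponential affine, which forces $E=M$. Finally $\log|f|$ is an additive solution, and so is affine.
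\end{proof}

\begin{lemma}\label{lem:ode}
Let $f$ be bounded and measurable on $M$, and let $v\in\C^d$. Suppose that in every chart
\begin{equation}\label{ode}
\partial_if=(v\cdot\partial_i\Phi)f,\qquad 1\le i\le m,
\end{equation}
in the sense of distributions. Then $f=ce^{v\cdot x}$ for a constant $c$.
\end{lemma}

\begin{proof}
The right side of (\ref{ode}) is bounded, so $f$ is Lipschitz in each chart. By the product rule, $fe^{-v\cdot\Phi}$ is constant there. Since $M$ is connected, the constants agree.
\end{proof}

For the rest of this section $M$ is a hypersurface and $k=2$. Given a chart $\Phi$ and a Lipschitz function $u$ on its ball $B$, put
\[n=(-\partial_1\omega,\dots,-\partial_{d-1}\omega,1),\qquad
\nabla u=(\partial_1u,\dots,\partial_{d-1}u,0).\]
These vectors are written in the orthonormal basis $e_1,\dots,e_d$ belonging to the chart, and $n$ is normal to $M$. A \emph{test function} is a function $\varphi\in C_c^\infty(B)$ together with its chart. The first of our two propositions eliminates $h$.

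\begin{proposition}\label{prop:identity}
Let $\varphi$, $\psi$ be test functions in charts $\Phi$, $\Phi'$ with normals $n$, $n'$. Define the $\Lambda^3\C^d$-valued function
\[Q(t,s)=\psi(s)\,(n\wedge\nabla\varphi)(t)\wedge n'(s)+\varphi(t)\,n(t)\wedge(n'\wedge\nabla\psi)(s).\]
If $h$ is Borel and $h(\Phi(t)+\Phi'(s))$ is integrable on the product of the two balls, then
\[\iint h(\Phi(t)+\Phi'(s))\,Q(t,s)\,dt\,ds=0.\]
\end{proposition}

The second is a form of the classical fact that pairwise incident lines are either concurrent or coplanar. One should think of $(a,v\wedge a)$ as the Pl\"ucker coordinates of the line through $v$ with direction $a$.

\begin{proposition}\label{prop:lines}
Let $(a_i,A_i)$ be a family of elements of $\C^d\times\Lambda^2\C^d$ such that
\begin{equation}\label{incidence}
A_i\wedge a_j+a_i\wedge A_j=0\quad\text{for all }i,j.
\end{equation}
If the $a_i$ span a space of dimension at least three, then there is $v\in\C^d$ such that $A_i=v\wedge a_i$ for all $i$.
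\end{proposition}

Both are proved in the next section.

\begin{proof}[Proof of Theorems~\ref{thm:mult} and \ref{thm:add}]
Since $M$ has a non-cylindrical subset, it lies in no hyperplane. By Lemmas~\ref{lem:sym} and \ref{lem:bdd}, it suffices to treat a bounded solution $f$ for which $E=\{f\ne0\}$ is not cylindrical, and we may assume that $h$ is bounded and Borel. For each test function $\varphi$ define
\[a(\varphi)=\int f\varphi\,n\,dt,\qquad A(\varphi)=\int f\,n\wedge\nabla\varphi\,dt.\]
Substituting $f(x)f(y)$ for $h(x+y)$ in Proposition~\ref{prop:identity} gives
\[A(\varphi)\wedge a(\psi)+a(\varphi)\wedge A(\psi)=0\]
for all test functions $\varphi$, $\psi$.

A vector $w\in\C^d$ satisfies $w\cdot a(\varphi)=0$ for all $\varphi$ exactly when its real and imaginary parts are tangent to $M$ almost everywhere on $E$. As $E$ is not cylindrical, these vectors form a space of dimension at most $d-3$. So the $a(\varphi)$ span a space of dimension at least three. Proposition~\ref{prop:lines} now provides a single $v$ such that $A(\varphi)=v\wedge a(\varphi)$ for every test function in every chart.

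The coefficient of $e_d\wedge e_i$ in $n\wedge\nabla\varphi$ is $\partial_i\varphi$. In $v\wedge n$ it is $-v_d\partial_i\omega-v_i=-v\cdot\partial_i\Phi$. Therefore
\[\int f\,\partial_i\varphi\,dt=-\int(v\cdot\partial_i\Phi)f\varphi\,dt.\]
This is (\ref{ode}), and Lemma~\ref{lem:ode} completes the proof.
\end{proof}

\section{The Proofs of Propositions~\ref{prop:identity} and \ref{prop:lines}}

We use a standard consequence of Stokes' theorem and mollification. If $\Theta$ is a Lipschitz map from an open subset of $\R^N$ to $\R^N$, and one of its components has compact support, then
\begin{equation}\label{jac}
\int\det D\Theta=0.
\end{equation}
By linearity, the components may be complex-valued.

In a chart of a hypersurface, the coefficients of $n\wedge\nabla u$ are $\partial_iu$ and $\partial_j\omega\,\partial_iu-\partial_i\omega\,\partial_ju$, up to sign. Each is a Jacobian, so
\begin{equation}\label{stokes}
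\int n\wedge\nabla u\,dt=0
\end{equation}
for every compactly supported Lipschitz $u$. Also, if $H$ is smooth on $\R^d$ with full gradient $DH$, then $\nabla(H\circ\Phi)=DH-(\partial_dH)n$ by the chain rule. Hence
\begin{equation}\label{chain}
n\wedge\nabla(H\circ\Phi)=n\wedge DH.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
Write $\sigma(t,s)=\Phi(t)+\Phi'(s)$. Suppose first that $h$ is smooth, and let $u=h(\sigma)\varphi(t)\psi(s)$. By (\ref{chain}),
\begin{align*}
n\wedge\nabla_tu&=\varphi\psi\,n\wedge Dh(\sigma)+h(\sigma)\psi\,n\wedge\nabla\varphi,\\
n'\wedge\nabla_su&=\varphi\psi\,n'\wedge Dh(\sigma)+h(\sigma)\varphi\,n'\wedge\nabla\psi.
\end{align*}
Since $n\wedge Dh\wedge n'+n\wedge n'\wedge Dh=0$, it follows that
\[(n\wedge\nabla_tu)\wedge n'+n\wedge(n'\wedge\nabla_su)=h(\sigma)Q.\]
By (\ref{stokes}), the first term on the left has integral zero in $t$, and the second has integral zero in $s$.

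Thus the pushforward of the finite measure $Q\,dt\,ds$ under $\sigma$ annihilates smooth functions, and so is zero. This proves the proposition for bounded Borel $h$. As $Q$ is bounded, the general case follows by truncating $h$.
\end{proof}

\begin{lemma}\label{lem:wedge}
Let $A\in\Lambda^2\C^d$. If $a\ne0$ and $A\wedge a=0$, then $A=v\wedge a$ for some $v$. If $A\wedge a_j=0$ for three linearly independent vectors $a_1,a_2,a_3$, then $A=0$.
\end{lemma}

\begin{proof}
Extend the given vectors to a basis and expand $A$ in it. The condition $A\wedge a=0$ says that $a$ is a factor of each monomial which occurs, and a monomial has only two factors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lines}]
Label the family so that $a_1,a_2,a_3$ are independent. Taking $i=j$ in (\ref{incidence}) gives $2A_i\wedge a_i=0$, so $A_i=v_i\wedge a_i$ for $i=1,2,3$. For distinct $i,j\in\{1,2,3\}$, (\ref{incidence}) becomes $(v_i-v_j)\wedge a_i\wedge a_j=0$. Hence the lines $v_i+\C a_i$ and $v_j+\C a_j$ meet at a point $p_{ij}$.

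The vectors $p_{13}-p_{12}$, $p_{12}-p_{23}$, $p_{23}-p_{13}$ are multiples of $a_1$, $a_2$, $a_3$ respectively, and they sum to zero. So they all vanish, and the three lines pass through one point $v$. Thus $A_j=v\wedge a_j$ for $j=1,2,3$. For any $i$, (\ref{incidence}) now reads $(A_i-v\wedge a_i)\wedge a_j=0$ for $j=1,2,3$, and Lemma~\ref{lem:wedge} gives $A_i=v\wedge a_i$.
\end{proof}

\section{Nearly-Additive Functions on Hypersurfaces}\label{sec:stab}

Here we prove Theorem~\ref{thm:stab}. Let $q$ be the exponent conjugate to $p$. We need Bogovski\u\i's theorem; see \cite[\S III.3]{galdi}. It states that, on a ball $B$, every $w\in C_c^\infty(B)$ of mean zero can be written as $w=\sum_i\partial_i\varphi_i$ with $\varphi_i\in C_c^\infty(B)$ and $\|\varphi_i\|_{W^{1,q}}\le C(B,q)\|w\|_{L^q}$.

Write $e(x,y)=f(x)+g(y)-h(x+y)$ and $\eps=\|e\|_{L^p(M^2)}$, which we may assume is finite. Put $u=(f+g)/2$. Then $u(x)+u(y)-h(x+y)$ is the average of $e(x,y)$ and $e(y,x)$, so its norm is at most $\eps$. For this section define
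\[a(\varphi)=\int\varphi\,n\,dt,\qquad A(\varphi)=\int u\,n\wedge\nabla\varphi\,dt.\]
Since $M$ is not cylindrical, there are test functions $\psi_1,\psi_2,\psi_3$ for which the vectors $a_j=a(\psi_j)$ are independent. Fix them, and fix finitely many charts whose images cover $K$ and have connected union. From now on only these charts and those of the $\psi_j$ are used, and constants may depend on these choices.

By (\ref{stokes}), the integral of $(u(\Phi(t))+u(\Phi'(s)))Q(t,s)$ equals $A(\varphi)\wedge a(\psi)+a(\varphi)\wedge A(\psi)$. Proposition~\ref{prop:identity} and H\"older's inequality therefore give
\begin{equation}\label{approx}
|A(\varphi)\wedge a(\psi)+a(\varphi)\wedge A(\psi)|\le C\eps\|\varphi\|_{W^{1,q}}\|\psi\|_{W^{1,q}}.
\end{equation}

Consider the linear map $(A_1,A_2,A_3)\mapsto(A_i\wedge a_j+a_i\wedge A_j)_{i,j}$ between finite-dimensional spaces. By Proposition~\ref{prop:lines}, each element of its kernel has the form $(v\wedge a_j)_j$. So (\ref{approx}) yields $v\in\C^d$ with $|A(\psi_j)-v\wedge a_j|\le C\eps$ for $j=1,2,3$.

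Subtract $v\cdot x$ from each of $f$, $g$, $h$. This leaves $e$ unchanged and, by (\ref{stokes}) and (\ref{chain}), subtracts $v\wedge a(\varphi)$ from $A(\varphi)$. We may thus assume that $|A(\psi_j)|\le C\eps$. Then (\ref{approx}) gives $|A(\varphi)\wedge a_j|\le C\eps\|\varphi\|_{W^{1,q}}$ for $j=1,2,3$. The map $A\mapsto(A\wedge a_j)_j$ is injective by Lemma~\ref{lem:wedge}, so the same bound holds for $|A(\varphi)|$. Taking the coefficient of $e_d\wedge e_i$,
\[\Big|\int u\,\partial_i\varphi\,dt\Big|\le C\eps\|\varphi\|_{W^{1,q}}.\]

By Bogovski\u\i's theorem, $|\int uw|\le C\eps\|w\|_{L^q}$ for all $w\in C_c^\infty(B)$ of mean zero. By duality, $u$ is within $C\eps$ of a constant in $L^p$ of each chart. The constants for overlapping charts differ by at most $C\eps$, so $u$ is within $C\eps$ of a single constant in $L^p(K)$.

Finally, $(f-g)(x)-(f-g)(y)=e(x,y)-e(y,x)$. Averaging in $y$ over one chart shows that $f-g$ is also within $C\eps$ of a constant in $L^p(K)$. This proves Theorem~\ref{thm:stab}.\qed

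\section{Multiplicative Functions in Higher Codimension}\label{sec:codim}

We now prove Theorem~\ref{thm:codim}. Case (b) with $c=1$ is covered by Theorems~\ref{thm:mult} and \ref{thm:add}. In the other cases, Lemmas~\ref{lem:sym} and \ref{lem:bdd} allow us to consider only a bounded solution $f$ with $\{f\ne0\}=E$, and a bounded Borel $F$. By Lemma~\ref{lem:ode}, it is enough to establish (\ref{ode}).

\begin{lemma}\label{lem:master}
Let $W\subset\R^{d+1}$ be open, let $\sigma:W\to\R^d$ be Lipschitz and let $\Psi\in C_c^\infty(W)$. Then $\int F(\sigma)\det D(\Psi,\sigma)=0$ for every bounded Borel $F$.
\end{lemma}

\begin{proof}
If $F$ is smooth and compactly supported, write $F=\partial_1F_1$. The integrand is the Jacobian of $(\Psi,F_1(\sigma),\sigma_2,\dots,\sigma_d)$, so (\ref{jac}) applies. Hence the pushforward under $\sigma$ of the finite measure with density $\det D(\Psi,\sigma)$ is zero.
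\end{proof}

Given charts $\Phi,\Phi_2,\dots,\Phi_k$, write $s=(s_2,\dots,s_k)$ and
\[\Theta(s)=\sum_{j=2}^k\Phi_j(s_j),\qquad G(s)=\prod_{j=2}^kf(\Phi_j(s_j)).\]
For a set $I=\{i_1<\dots<i_r\}$ of coordinates of $t$, put
\[\partial_I\Phi=\partial_{i_1}\Phi\wedge\dots\wedge\partial_{i_r}\Phi,\qquad
D_I\varphi=\sum_{l=1}^r(-1)^{l-1}(\partial_{i_l}\varphi)\,\partial_{I\setminus\{i_l\}}\Phi.\]
For a set $J$ of coordinates of $s$, define $\partial_J\Theta$ and $D_J\psi$ in the same way from $\Theta$. We identify $\Lambda^d\C^d$ with $\C$.

Suppose that $|I|=r$ and $|J|=d+1-r$, and let $\varphi(t)$, $\psi(s)$ be smooth and compactly supported. Expanding along the first row, the Jacobian of $(\varphi\psi,\Phi+\Theta)$ in the variables $t_I,s_J$ is
\[\psi\,D_I\varphi\wedge\partial_J\Theta+(-1)^r\varphi\,\partial_I\Phi\wedge D_J\psi.\]
Apply Lemma~\ref{lem:master} in these variables, integrate in the others, and use $F(\Phi+\Theta)=fG$. The result is
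\begin{equation}\label{general}
\Big(\int f\,D_I\varphi\,dt\Big)\wedge b+(-1)^r\Big(\int f\varphi\,\partial_I\Phi\,dt\Big)\wedge b'=0,
\end{equation}
where
\[b=\int G\psi\,\partial_J\Theta\,ds,\qquad b'=\int G\,D_J\psi\,ds.\]
Note that $b$ and $b'$ do not depend on $\Phi$ or $\varphi$.

Cases (a) and (b) rest on a dimension count of a kind familiar from the theory of secant varieties.

\begin{lemma}\label{lem:count}
Suppose that a family of $m$-planes spans $\R^{m+c}$. Then some $c+1$ of them, repetitions allowed, span $\R^{m+c}$. If $c\ge2$ and the planes have no common subspace of dimension $m-1$, then $c$ of them suffice.
\end{lemma}

\begin{proof}
A proper subspace can always be enlarged by adding a plane of the family. This proves the first assertion, and reduces the second to finding two planes whose sum has dimension at least $m+2$.

Suppose there are none, so that distinct planes meet in dimension $m-1$. Take $T\ne T'$, and put $P=T\cap T'$ and $S=T+T'$. A plane of the family which does not contain $P$ meets $T$ and $T'$ in different $(m-1)$-dimensional subspaces, and so lies in $S$. By hypothesis there are planes $T_1\not\subset S$ and $T_2\not\supset P$. Then $T_1\supset P$ and $T_2\subset S$, so $T_1\cap T_2\subset T_1\cap S=P$. Comparing dimensions gives $P\subset T_2$, a contradiction.
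\end{proof}

\begin{proof}[Proof in cases (a) and (b)]
By Lemma~\ref{lem:count}, some $k-1$ planes in $\G(E)$ span $\R^d$. This is an open condition, so it holds for the tangent spaces along a subset of $E^{k-1}$ of positive measure. Hence for suitable charts and a suitable $J$ with $|J|=d$, the scalar function $G\,\partial_J\Theta$ does not vanish almost everywhere. Choose $\psi$ with $b\ne0$, and define $v\in\C^d$ by $v\cdot w=-(w\wedge b')/b$. For $I=\{i\}$, identity (\ref{general}) is exactly (\ref{ode}).
\end{proof}

For case (c) we need one more lemma. Write $\iota_\xi$ for contraction with a linear functional $\xi$, and $T_\C$ for the complexification of $T$. If $\tau$ represents the $m$-plane $T$, then $\xi\mapsto\iota_\xi\tau$ is an isomorphism from the dual of $T_\C$ onto $\Lambda^{m-1}T_\C$. The lemma is an elementary form of the known description of the global sections of the dual tautological bundle on a Grassmannian.

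\begin{lemma}\label{lem:L}
Let $L:\Lambda^m\C^d\to\Lambda^{m-1}\C^d$ be linear, and let $\G(E)$ be quadric-free. Suppose that $L\tau\in\Lambda^{m-1}T_\C$ whenever $\tau$ represents a plane $T\in\G(E)$. Then there is $v\in\C^d$ such that $L\tau=\iota_v\tau$ for all real simple $\tau$.
\end{lemma}

\begin{proof}
The case $m=1$ is trivial, so let $m\ge2$. The condition $L\tau\in\Lambda^{m-1}T_\C$ is equivalent to $(\iota_\beta L\tau)\wedge\tau=0$ for all $(m-2)$-forms $\beta$. These equations are quadratic in $\tau$, so they hold for every real $m$-plane $T$. Thus $L\tau=\iota_{\xi_T}\tau$ for a unique functional $\xi_T$ on $T$.

Let $T=P+\R u$ and $T'=P+\R u'$ be distinct, where $P$ is represented by the $(m-1)$-vector $\pi$. Put $T''=P+\R(u+u')$. We have
\[L(\pi\wedge u)=(\iota_{\xi_T}\pi)\wedge u+(-1)^{m-1}\xi_T(u)\pi,\]
and likewise for $u'$ and $u+u'$. In the identity $L(\pi\wedge(u+u'))=L(\pi\wedge u)+L(\pi\wedge u')$, compare the terms containing $u$ and those containing $u'$. This gives $\iota_{\xi_T}\pi=\iota_{\xi_{T''}}\pi=\iota_{\xi_{T'}}\pi$, so $\xi_T=\xi_{T'}$ on $P$.

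Any two $m$-planes containing a vector $w$ can be joined by a chain of such planes in which consecutive members meet in dimension $m-1$. So $\xi_T(w)$ is independent of $T\ni w$. It is linear in $w$, because any two vectors lie in a common $m$-plane. Hence it equals $v\cdot w$ for some $v$.
\end{proof}

\begin{proof}[Proof in case (c)]
Take $I=\{1,\dots,m\}$, so that $|J|=c+1$, and write $\tau=\partial_I\Phi$. We claim that the vectors $b$ span $\Lambda^{c+1}\C^d$ as $\Phi_2,\dots,\Phi_k$, $J$ and $\psi$ vary.

Since $km>d$, we can write $c+1=r_2+\dots+r_k$ with $0\le r_j\le m$. Let $J$ consist of a set $J_j$ of $r_j$ coordinates from each $s_j$, and let $\psi=\prod_j\psi_j(s_j)$. Then $b=b_2\wedge\dots\wedge b_k$ with $b_j=\int f\psi_j\,\partial_{J_j}\Phi_j\,ds_j$. Suppose that an $r_j$-form $\alpha$ annihilates every possible $b_j$. Then $\alpha$ vanishes on $T_xM$ for almost every $x\in E$. For each $(m-r_j)$-form $\beta$, the square of the linear functional $\alpha\wedge\beta$ therefore vanishes on $\G(E)$. As $\G(E)$ is quadric-free, $\alpha\wedge\beta=0$ for all $\beta$, and so $\alpha=0$. Thus the $b_j$ span $\Lambda^{r_j}\C^d$, and the claim follows.

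The wedge pairing of $\Lambda^{m-1}\C^d$ with $\Lambda^{c+1}\C^d$ is non-degenerate. Applying (\ref{general}) to a basis of vectors $b$, we obtain a linear map $L$, independent of $\Phi$ and $\varphi$, such that
\begin{equation}\label{weakL}
\int f\,D_I\varphi\,dt=-\int f\varphi\,L\tau\,dt.
\end{equation}
In the basis of the chart, the coefficient in $D_I\varphi$ of the product of $e_1,\dots,e_m$ with $e_i$ omitted is $(-1)^{i-1}\partial_i\varphi$. So each $\partial_if$ is $f$ times a bounded function. Hence $f$ is Lipschitz in each chart, with $|\nabla f|\le C|f|$. The functions $\log(|f|^2+\delta)$ are then Lipschitz uniformly in $\delta>0$, so in each chart $f$ either has no zeros or vanishes identically. By connectedness, $f$ has no zeros on $M$.

By (\ref{jac}), $\int D_I(f\varphi)\,dt=0$. So (\ref{weakL}) gives $D_If=f\,L\tau$ almost everywhere. In particular $L\tau\in\Lambda^{m-1}(T_xM)_\C$ almost everywhere, and by continuity the hypothesis of Lemma~\ref{lem:L} holds. Thus $D_If=f\,\iota_v\tau$, where $v$ does not depend on the chart. Comparing the coefficients of $\partial_{I\setminus\{i\}}\Phi$ gives (\ref{ode}).
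\end{proof}

We end this section with the sharpness of Theorem~\ref{thm:codim}.

\begin{example}
Let $\Gamma_r=\{(t,t^2,\dots,t^r)\,|\,t\in\R\}$. By Newton's identities, a sum of $k\le r$ points of $\Gamma_r$ determines the points up to order. Consider
\[\Gamma_{c+1}\times\R^{m-1}\qquad\text{and}\qquad\Gamma_c\times\Gamma_2\times\R^{m-2},\]
the latter for $c,m\ge2$. Both have dimension $m$ and codimension $c$, neither lies in a hyperplane, and the second is not cylindrical. Every measurable function of the first factor is a solution, for $k=c+1$ on the first manifold and for $k=c$ on the second. So (a) and (b) are sharp.
\end{example}

\begin{example}
Let $V$ be the space of polynomial maps $\omega:\R^m\to\R^c$ of degree at most $D$, with $D$ large in terms of $d$, and let $M$ be the graph of $\omega$. Choose finitely many graphs of linear maps which form a quadric-free set. Some $\omega\in V$ has these as its tangent planes at prescribed points. For the tangent planes at those points, being quadric-free is a maximal rank condition on a matrix depending polynomially on $\omega$. So $\G(M)$ is quadric-free for almost every $\omega$, and (c) applies when $km>d$.

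Now let $km<d$ and $1\le r\le k$. Let $Z_r$ be the set of $(\omega,t_1,\dots,t_r,s_1,\dots,s_r)$ for which the $2r$ points are distinct, $\sum t_i=\sum s_i$ and $\sum\omega(t_i)=\sum\omega(s_i)$. By polynomial interpolation these $d$ equations have independent differentials. So $Z_r$ is a manifold of dimension $\dim V+2rm-d<\dim V+rm$, and its projection to the variables $(\omega,t_1,\dots,t_r)$ is null.

Hence, for almost every $\omega$, almost every $k$-tuple consists of distinct points and has no sub-tuple in one of these projections. If two such tuples have the same sum on $M$, then cancelling their common points shows that they agree up to order. So every measurable function on $M$ is a solution.
\end{example}

\section{Multiplicative Functions on Cylinders}\label{sec:cyl}

Let $M$ be a cylindrical hypersurface, with subspace $P$. If $w=(w',w_d)\in P$ is written in the coordinates of a chart, then $\sum_{i<d}w_i\partial_i\omega=w_d$ almost everywhere. So $\omega(t+w')=\omega(t)+w_d$ whenever $t,t+w'\in B$. In other words, $M$ is locally invariant under translations by $P$.

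\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
(i) If $M$ is not rigid, then it is cylindrical by Theorem~\ref{thm:mult}. For $x\in M$, the set $\{w\in P\,|\,x+w\in M\}$ is open by local invariance, and it is closed because $M$ is. Hence $M=\Gamma\times P$ with $\Gamma=M\cap P^\perp$. The set $\Gamma$ is a Lipschitz curve: near each point it is a graph in the direction of the projection to $P^\perp$ of the last basis vector of a chart. It remains to show that $\Gamma\times\R^{d-2}$ is rigid if and only if $\Gamma$ is.

A solution on $\Gamma$ which is not exponential affine lifts to such a solution on the product. Conversely, suppose that $\Gamma$ is rigid. Let $f$ be a solution on the product which is non-zero almost everywhere, with $h$ Borel. For almost every $(s,t)\in\Gamma^2$,
\[f(s,y)f(t,z)=h(s+t,y+z)\quad\text{for almost every }y,z\in\R^{d-2}.\]
Since $\R^{d-2}$ is rigid, $f(s,\cdot)$ and $f(t,\cdot)$ are exponential affine with the same exponent. So $f(s,y)=f_0(s)e^{v\cdot y}$ with $v$ independent of $s$. Fixing typical $y,z$ shows that $f_0$ is a solution on $\Gamma$. Hence $f_0$ and $f$ are exponential affine.

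(ii) If the condition holds, then each connected open subset of $M$ is either not cylindrical or is open in a hyperplane. In both cases it is rigid. Conversely, let $U\subset M$ be connected, open and cylindrical, and suppose it lies in no hyperplane. Then its second fundamental form is non-zero at some point. By local invariance, that point has a neighbourhood congruent to the product of a ball with the graph of a strictly convex function of one variable. This neighbourhood is not rigid.
\end{proof}

\begin{example}\label{ex:polygons}
Let $\Gamma$ be the boundary of a triangle with sides $S_1,S_2,S_3$, and let $f$ be a solution which is non-zero almost everywhere. Intervals are rigid, so $f$ is exponential affine on each side. For $i\ne j$ we can use one exponent $v_{ij}\in\C^2$ on both $S_i$ and $S_j$. Then $h$ is a multiple of $e^{v_{ij}\cdot z}$ almost everywhere on the parallelogram $S_i+S_j$. The three parallelograms all contain the triangle spanned by the sums of two distinct vertices. So the $v_{ij}$ have a common value $v$, and $f=c_ie^{v\cdot x}$ on $S_i$ with $c_1c_2=c_1c_3=c_2c_3$. Thus $c_1=c_2=c_3$ and $\Gamma$ is rigid.

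On the boundary of a square, discard the pairs which include a vertex or whose midpoint is the centre. The sum of any remaining pair determines the two sides on which the points lie. So every function which is constant on each side is a solution, and the square is not rigid.
\end{example}

Our last example shows that the hypothesis in Theorem~\ref{thm:mult} has to be placed on the set where $fg\ne0$, and not merely on $M$.

\begin{example}\label{ex:zeros}
Let $Z\subset\R$ be compact, nowhere dense and of positive measure. Let $\eta\ge0$ be smooth with zero set $Z$ and $|\eta''|\le1$. Let $M\subset\R^3$ be the graph of
\[\omega(t_1,t_2)=t_1^2+\eta(t_1)t_2^2,\qquad |t_2|<1.\]
Then $\partial_1^2\omega\ge1$. The Hessian determinant $4\eta+t_2^2(2\eta\eta''-4(\eta')^2)$ is non-zero on a dense set. So $M$ satisfies the hypotheses of \cite{char}. We claim that the indicator function of $E=\{x\in M\,|\,x_1\in Z\}$ is nevertheless a solution.

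Let $x,y\in E$ with $x_1\ne y_1$, and suppose that $x'+y'=x+y$ with $x',y'\in M$. The function
\[t\mapsto\omega(t,x_2')+\omega(x_1+y_1-t,y_2')\]
is strictly convex. It takes the value $x_1^2+y_1^2$ at $t=x_1$, at $t=y_1$ and at $t=x_1'$. Hence $\{x_1',y_1'\}=\{x_1,y_1\}$, and $x',y'\in E$. So (\ref{CP}) holds with $h$ the indicator function of the set of all such sums $x+y$.
\end{example}

\end{document}
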